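\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newcommand{\INPUT}{\item[{\bf Input:}]}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\sinc}{sinc}

\title{Submodular Optimization under Any Noise Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to choose $k$ out of $n$ elements to maximize a monotone submodular function when the value of each set is multiplied by an independent random factor that stays fixed across queries. The known algorithms for this problem need the noise to have an exponentially decaying tail. We remove this assumption, and determine what noise costs in queries and in approximation. For every fixed $\epsilon>0$ and large $n$:
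\begin{itemize}
\item For every $k\ge2$ and every noise distribution other than the point mass at zero, a polynomial-time algorithm obtains a $1-1/e-\epsilon$ approximation with high probability. The distribution is unknown to the algorithm and need not have a mean;
\item For $k\ge 8/\epsilon$ the algorithm needs only $\widetilde O(nk)$ queries. For $k\le n/32$, any algorithm that beats $1/2$ needs $\Omega(nk)$ queries;
\item For constant $k$, the ratio $k/(k+1)-\epsilon$ is obtainable with high probability under all these distributions. The ratio $k/(k+1)+\epsilon$ is not, even for bounded noise.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks which kinds of random noise allow submodular optimization, and at what price. Let $N$ be a ground set of size $n$ and let $f:2^N\to\mathbb R_{\ge0}$. We write $S+a$ for $S\cup\{a\}$, $S-a$ for $S\setminus\{a\}$, and $f_S(a)=f(S+a)-f(S)$. The function is \emph{monotone} if $f_S(a)\ge0$ always holds, and \emph{submodular} if
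$$f_S(a)\ge f_T(a)\qquad\text{whenever } S\subseteq T \text{ and } a\notin T.$$
The goal is to approximate $\OPT=\max_{|S|\le k}f(S)$ for a monotone submodular $f$. With exact values, greedy obtains the ratio $1-1/e$~\cite{NWF78}, and polynomially many queries cannot improve this constant~\cite{NW78}. The ratio $1-1/e-\epsilon$ takes only $O(n\log(1/\epsilon))$ queries~\cite{MBKVK15}.

\paragraph{Noisy oracles.} Hassidim and Singer~\cite{HS17} showed that small adversarial errors destroy these guarantees, and proposed the following random model.

\begin{definition*}
A \textbf{noisy oracle} for $f$ with distribution $\D$ answers a query $S$ with $\tf(S)=\xi_Sf(S)$. The multipliers $\xi_S$, $S\subseteq N$, are i.i.d.\ samples from $\D$, drawn once and for all. We call $\D$ \textbf{nontrivial} if $\Pr_{\xi\sim\D}[\xi\neq0]>0$.
\end{definition*}

Repeating a query therefore gives no new information. As in~\cite{HS17}, the distribution $\D$ is fixed and $n$ is large.

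The main theorem of~\cite{HS17} gives a $1-1/e-\epsilon$ approximation with high probability for $k\ge3$, provided $\D$ has a \emph{generalized exponential tail}. This class includes the Gaussian and Exponential distributions and many bounded ones. For small $k$ the algorithm makes $n^{\Theta(1/\epsilon)}$ queries. Huang et al.~\cite{HWYZ22} reduced this to $\mathrm{poly}(n,1/\epsilon)$ for $k=\Omega(1/\epsilon)$; for $k=O(n^{1/3})$ their bound is $\widetilde O(k^3n^{3/2})$. Bhawalkar et al.~\cite{BCFLL25} allow all sub-exponential distributions when $k\gg\log^2n$. All of these algorithms average noisy values, and rely on the tail of $\D$ to make the averages concentrate.
\begin{center}
\emph{Does optimization under noise require any assumption on the distribution?}
\end{center}

\subsection{Main result}

It does not. The only distribution we exclude is the one whose oracle always answers zero.

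\begin{theorem*}
There is a randomized polynomial-time algorithm with the following guarantee. Fix any nontrivial $\D$ and any $\epsilon>0$. For every monotone submodular $f$ and every $k\ge2$, given a noisy oracle for $f$, the algorithm returns a set of size at most $k$ and value at least $(1-1/e-\epsilon)\OPT$, with probability $1-e^{-\Omega(\sqrt{\log n})}$. The algorithm is given neither $\D$ nor $\epsilon$.
\end{theorem*}

The theorem combines three algorithms. Let $\omega=\lceil\sqrt{\log\log n}\,\rceil$.
\begin{itemize}
\item \textbf{Large $k$ ($k>\omega$).} We obtain $1-1/e-4/k-\epsilon$ with $\widetilde O(nk)$ queries, and this holds for every $k\ge8$ (Theorem~\ref{thm:large}). In particular, for $k\ge8/\epsilon$ this many queries give $1-1/e-\epsilon$. For $k\le n/32$ the number of queries is optimal up to logarithmic factors, already for Exponential noise (Theorem~\ref{thm:queries}). So noise costs a factor of about $k$ in queries;
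\item \textbf{Small $k$ ($10\le k\le\omega$).} Guessing six elements removes the term $4/k$ (Theorem~\ref{thm:small});
\item \textbf{Very small $k$ ($k\le9$).} For every constant $k$ we obtain $k/(k+1)-\epsilon$ with high probability (Theorem~\ref{thm:tiny}). We also show that no better constant is possible (Theorem~\ref{thm:tinylb}). The previous bounds~\cite{HS17} were $1-1/k$ with high probability, $k/(k+1)$ in expectation, and impossibility beyond $(2k-1)/2k$.
\end{itemize}

The algorithms rest on two observations. First, submodularity lets us learn the noise. Almost all of the sets $N-x$ have almost the same value, so their answers are essentially samples from $\D$ up to scale. Second, an imaginary power $y^{\ii t}$ is both bounded and multiplicative. Averages of $\tf(S)^{\ii t}$ thus concentrate under every distribution, and the noise contributes a factor $\E[\xi^{\ii t}]$ that we can estimate and divide out. We only control this factor for $t$ near zero, and we show that these frequencies suffice. For large $k$ we combine them with an exponential weights procedure adapted from the bandit literature~\cite{PRVC24,NT26}.

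The results are asymptotic. How large $n$ must be depends on $\D$, which is unavoidable~\cite{HS17}, and in our analysis it is doubly exponential in $1/\epsilon^2$. The algorithms are randomized and query some sets with more than $k$ elements. We do not treat matroid constraints or non-monotone functions.

\subsection{Paper organization}

Section~\ref{sec:smooth} presents the smoothing tools that all the algorithms share. Sections~\ref{sec:large}, \ref{sec:small} and~\ref{sec:tiny} treat the three regimes of $k$. Section~\ref{sec:queries} proves the query lower bound, and Section~\ref{sec:related} discusses related work and the origins of our techniques. The longer proofs are in the appendices.

\section{Smoothing without Moments}\label{sec:smooth}

\paragraph{Conventions.} Logarithms are natural, and operations on real numbers have unit cost. Asymptotic notation may depend on $\D$ and on a fixed $\epsilon\in(0,1)$, but not on $f$. We use two standard facts:
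\begin{align}
\max_{A\subseteq O,\,|A|=r}f(A)&\ge \frac r{|O|}f(O)\quad\text{for } 1\le r\le|O|,\label{eq:subset}\\
\sum_{a\in A}f_{A-a}(a)&\le f(A).\label{eq:remove}
\end{align}
The algorithms replace each answer by its absolute value, so we assume $\xi\ge0$. They are unaffected by scaling $f$, so in their analysis we assume $f(N)=1$ (the case $f\equiv0$ is trivial). Then $1/n\le\OPT\le1$. We also assume $k\le n-n/\log n$. By~\eqref{eq:subset}, lowering $k$ to meet this bound costs a factor $1-o(1)$. If a step of an algorithm is undefined, such as a division by zero, it returns the empty set.

\subsection{Calibration}

For real $t$ let $y^{\ii t}=e^{\ii t\log y}$ when $y>0$, and let $0^{\ii t}=0$, also for $t=0$. Then $|y^{\ii t}|\le1$ and $(\xi v)^{\ii t}=\xi^{\ii t}v^{\ii t}$. Each algorithm starts by querying the $n$ sets $N-x$. Define
$$\phi(t)=\E[\xi^{\ii t}],\qquad \widehat\phi(t)=\frac1n\sum_{x\in N}\tf(N-x)^{\ii t},$$
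and let $y_0$ be a median of the positive answers among these $n$. A frequency $t$ is \emph{slow} if $|t|\le2/\sqrt{\log\log n}$.

\begin{lemma}\label{lem:cal}
For each slow $t$ we have $|\phi(t)|\ge\phi(0)/2>0$, and with probability at least $1-e^{-n^{1/4}}$,
$$\widehat\phi(t)=(1+O(n^{-1/3}))\,\phi(t).$$
Moreover, $y_0\in[1/n,n]$ with probability $1-e^{-\Omega(n)}$.
\end{lemma}

\subsection{The window test}

As in~\cite{HS17}, we smooth a set $Z$ by adding one element to it. Let $V_Z=f(Z+x)$ for $x$ uniform in $N\setminus Z$. The mean of $V_Z$ does not tell us whether a particular $Z+x$ is good. We test instead whether almost all of the values of $V_Z$ lie in a window $[\theta,9\theta]$. Let $\sinc u=(\sin u)/u$, $\sinc 0=1$, and
$$z=\frac1{\log n},\qquad h=1-\sinc(z\log3),\qquad p^\star=\left\lfloor\frac{\log n}{10\log\log n}\right\rfloor .$$

\begin{algorithm}[H]
\caption{\textsc{Window-Test}}
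\begin{algorithmic}[1]
\INPUT set $Z$, threshold $\theta>0$, integer $1\le p\le p^\star$
\STATE Query all $Z+x$, $x\notin Z$, and define $a_Z(t)=\frac1{n-|Z|}\sum_{x\notin Z}\tf(Z+x)^{\ii t}$
\FOR{$j=1,\dots,p$}
\STATE Draw $n$ new independent frequencies $t$, each a sum of $j$ independent uniforms on $[-z,z]$
\STATE $\widehat m_j\leftarrow$ the average of $\mathrm{Re}\big[(3\theta)^{-\ii t}a_Z(t)/\widehat\phi(t)\big]$ over these frequencies
\ENDFOR
\STATE Accept if and only if $1+\sum_{j=1}^p\binom pj(-1)^j\widehat m_j\le3h^p$
\end{algorithmic}
\end{algorithm}

In the next two lemmas, $\Pr_x$ refers only to the element $x$ in the definition of $V_Z$.

\begin{lemma}\label{lem:test}
Fix $p\le p^\star$ and $\ell\le n-n/\log n$. Suppose that $|Z|=\ell$ and that $(Z,\theta)$ is independent of the multipliers of the sets of size $\ell+1$. With probability at least $1-e^{-n^{1/5}}$, both of the following hold.
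\begin{enumerate}
\item[(a)] If $\Pr_x[V_Z\notin[\theta,9\theta]]\le(h/2)^p$, then the test accepts.
\item[(b)] If the test accepts, then $\Pr_x[V_Z<(1-\epsilon)\theta]\le4(1+\epsilon)^{-p}$.
\end{enumerate}
\end{lemma}

\subsection{Selecting from a list}

The procedure $\textsc{Select}(\mathcal L)$ runs the test with $p=p^\star$ for every $Z\in\mathcal L$ and every $\theta=(1+z)^{-i}$ with integer $0\le i\le2\log^2n$. It returns an accepted pair $(Z,\theta)$ with the largest $\theta$. It queries at most $n|\mathcal L|$ new sets.

\begin{lemma}\label{lem:select}
Let $\mathcal L$ be a list of polynomially many sets of size $\ell\le n-n/\log n$, independent of the multipliers of the sets of size $\ell+1$. With probability at least $1-n^{-2}$ the following holds. If $Z^\star\in\mathcal L$ satisfies $f(Z^\star)\ge\OPT/8$ and $f(Z^\star+x)\le8f(Z^\star)$ for all $x$, then \textsc{Select} returns a pair $(Z,\theta)$ with
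$$\theta\ge\frac{f(Z^\star)}{1+z}\qquad\text{and}\qquad{\Pr}_x[V_Z<(1-\epsilon)\theta]\le4(1+\epsilon)^{-p^\star}=e^{-\Omega(\log n/\log\log n)}.$$
\end{lemma}

Thus, at the cost of one element of the budget, it suffices to produce a list that contains a good set. The three lemmas are proved in Appendix~\ref{app:smooth}.

\section{Optimization for Large $k$}\label{sec:large}

In this section $k\ge8$. We build a list of $O(\log^6n)$ sets of size $k-1$, one of which is nearly a $1-1/e$ approximation, and pass it to \textsc{Select}.

\paragraph{Overview of the analysis.} There are three steps.
\begin{enumerate}
\item Lemma~\ref{lem:learn} analyzes a subroutine that optimizes $\E[\psi(\xi f(S))]$ for a bounded function $\psi$ of our choice, using $\widetilde O(nk)$ queries;
\item When $\psi$ is a truncation, this objective is submodular but may distort $f$ badly. It is still good enough to find a small \emph{seed} of value at least $\OPT/\omega^2$ (Lemma~\ref{lem:seed});
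\item The feasible supersets of the seed have values within a factor $\omega^2$ of each other. On such a short range, slow frequencies yield a $\psi$ that makes the objective almost linear in $f$ (Lemma~\ref{lem:linear}). A second use of the subroutine then completes the seed (Lemma~\ref{lem:extend}).
\end{enumerate}
The lemmas are proved in Appendix~\ref{app:large}.

\subsection{The Smooth Weights Algorithm}

A \emph{pad} is the set formed by $s$ independent uniform draws from $N$, where $s=2$ if $k\le n^{1/5}$ and $s=\lceil4\log^2n\rceil$ otherwise. Adding a new pad to each query makes repeated queries rare. Let $T=\lceil nk\log^8n\rceil$ and $\eta=1/(nk\log^4n)$.

\begin{algorithm}[H]
\caption{\textsc{Smooth-Weights}}
\begin{algorithmic}[1]
\INPUT set $B$, integers $K,r\ge1$ with $|B|+K+s\le k-1$, function $\psi:\mathbb R_{\ge0}\to[0,1]$
\STATE $\pi_1\leftarrow$ the uniform distribution on $N$; \ $w_j\leftarrow(1-1/r)^{K-j}$ for $0\le j\le K$, where $0^0=1$
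\FOR{$t=1,\dots,T$}
\STATE Draw $j$ uniformly from $\{1,\dots,K\}$, draw $a_1,\dots,a_j$ i.i.d.\ from $\pi_t$, and draw a pad $P$
\STATE $S\leftarrow B\cup\{a_1,\dots,a_j\}\cup P$
\STATE $\lambda\leftarrow0$ if $S$ was queried earlier, in this or a previous call; otherwise $\lambda\leftarrow1-\psi(\tf(S))$
\STATE For all $a\in N$: $\widehat\ell_t(a)\leftarrow\dfrac{Kw_j\lambda\, m_a}{j\,\pi_t(a)}$, where $m_a=|\{i\le j:a_i=a\}|$
\STATE Set $\pi_{t+1}(a)$ proportional to $\pi_t(a)\exp(-\eta\widehat\ell_t(a))$
\ENDFOR
\STATE Draw $t$ uniformly from $\{1,\dots,T\}$
\RETURN the union of $B$, of $K$ i.i.d.\ draws from $\pi_t$, and of a new pad
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:learn}
Condition on everything that precedes a call to \textsc{Smooth-Weights}, and suppose that at most $nk\log^{15}n$ queries are made by the end of the call. Let $g(S)=\E_{\xi\sim\D}[\psi(\xi f(S))]$. Suppose that a set $O$ of size $r$ and a number $\gamma$ satisfy
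\begin{equation}\label{eq:hyp}
\sum_{o\in O}\big(g(S+o)-g(S)\big)\ge\gamma-g(S)\qquad\text{for all } S\supseteq B \text{ with } |S|\le k-1.
\end{equation}
Then the output $Z$ satisfies, for a random pad $P$,
$$\gamma-\E[g(Z)]\le\Big(1-\frac1r\Big)^K\big(\gamma-\E[g(B\cup P)]\big)+\frac3{\log^3n}.$$
\end{lemma}

The lemma does not require $g$ to be submodular. This matters in the third step, where it need not be.

\subsection{Smoothing guarantees}

Let $\zeta=1/\log\log n$. The frequencies $j\zeta$ with integer $|j|\le\omega$ are slow. We say that \emph{calibration succeeds} if the conclusions of Lemma~\ref{lem:cal} hold for $y_0$ and for all of these frequencies. This has probability at least $1-n^{-2}$. The three lemmas below assume it, as well as the bound on queries in Lemma~\ref{lem:learn}.

\paragraph{Finding a seed.} The procedure \textsc{Seed} sets $B=\emptyset$ and $K=r=\lceil k/\omega\rceil$. For each $\tau=2^iy_0$ with integer $|i|\le3\log_2n$, it calls \textsc{Smooth-Weights} $\lceil\log^2n\rceil$ times with $\psi(y)=\min\{y/\tau,1\}$. It returns the list of all outputs, each of size at most $\lceil k/\omega\rceil+s$.

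\begin{lemma}\label{lem:seed}
With probability at least $1-n^{-2}$, some set returned by \textsc{Seed} has value at least $\OPT/\omega^2$.
\end{lemma}

\paragraph{Linearizing the oracle.} Define a trigonometric polynomial $\chi$ and its coefficients $c_j$ by
$$\chi(u)=\sum_{d=0}^{\omega}\frac1{d!}\Big(\frac{\sin\zeta u}{\zeta}\Big)^d=\sum_{j=-\omega}^{\omega}c_je^{\ii j\zeta u}.$$
It imitates $e^u$, so $\chi(\log v)$ imitates $v$. For a scale $\Lambda>0$ let
$$\psi_\Lambda(y)=\frac12+\frac1{2\log^2n}\,\mathrm{Re}\sum_{j=-\omega}^{\omega}c_j\frac{(y/\Lambda)^{\ii j\zeta}}{\widehat\phi(j\zeta)},$$
rounded into $[0,1]$ if necessary.

\begin{lemma}\label{lem:linear}
Let $\Gamma(v)=\E_{\xi\sim\D}[\psi_\Lambda(\xi v)]$. Uniformly over $v\in[\Lambda/(2\omega^2),\Lambda]$,
$$\Gamma'(v)=\frac{1+o(1)}{2\Lambda\log^2n}.$$
\end{lemma}

\paragraph{Extending a seed.} The procedure $\textsc{Extend}(B,r)$ sets $K=k-1-s-|B|$. For each $\Lambda=2^{-i}$ with integer $0\le i\le\lceil\log_2n\rceil$, it calls $\textsc{Smooth-Weights}(B,K,r,\psi_\Lambda)$ $\lceil\log^2n\rceil$ times. It adds arbitrary elements to each output to reach size exactly $k-1$, and returns the resulting list.

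\begin{lemma}\label{lem:extend}
Suppose that $K\ge1$, that $f(B)\ge\OPT/\omega^2$, and that $f(B\cup O)\ge\OPT$ for some $O$ of size $r$. With probability at least $1-n^{-2}$, some set $Z$ returned by $\textsc{Extend}(B,r)$ satisfies
$$f(Z)\ge\OPT-\Big(1-\frac1r\Big)^K\big(\OPT-f(B)\big)-o(\OPT).$$
\end{lemma}

\subsection{Approximation guarantee}

\begin{algorithm}[H]
\caption{\textsc{Seed-and-Extend}}
\begin{algorithmic}[1]
\INPUT budget $k$
\STATE $\mathcal L\leftarrow$ the union of the lists $\textsc{Extend}(B,k)$ over all $B$ returned by \textsc{Seed}
\STATE $(Z,\theta)\leftarrow\textsc{Select}(\mathcal L)$
\RETURN $Z+x$ for $x$ uniform in $N\setminus Z$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:large}
Fix a nontrivial $\D$ and $\epsilon>0$. For every $k\ge8$, \textsc{Seed-and-Extend} runs in polynomial time, makes $O(nk\log^{14}n)$ queries, and returns a $1-1/e-4/k-\epsilon$ approximation with probability $1-e^{-\Omega(\log n/\log\log n)}$.
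\end{theorem}

\begin{proof}
There are $O(\log^3n)$ seeds, and each leads to $O(\log^3n)$ calls of at most $T$ queries. This gives the query bound, which is within the allowance of Lemma~\ref{lem:learn}. For every seed, \textsc{Extend} uses
$$K\ge k-1-2s-\lceil k/\omega\rceil\ge k-6-o(k),$$
so $K\ge1$. With probability $1-O(n^{-2})$, calibration succeeds, Lemma~\ref{lem:seed} provides a good seed, and the conclusion of Lemma~\ref{lem:extend} holds for that seed with $O$ an optimal set of size $k$. Since $1-(1-1/k)^K\ge1-e^{-K/k}\ge(1-1/e)K/k$, some $Z^\star\in\mathcal L$ then has
$$f(Z^\star)\ge\Big(\big(1-\tfrac1e\big)\big(1-\tfrac6k\big)-o(1)\Big)\OPT\ge\Big(1-\frac1e-\frac4k-o(1)\Big)\OPT .$$
For $k\ge8$ this is at least $\OPT/8$. Also $f(Z^\star+x)\le\OPT$ for all $x$, because $|Z^\star|=k-1$. The list was built from queries of size at most $k-1$ or exactly $n-1$, so it is independent of the multipliers of sets of size $k$. Lemma~\ref{lem:select}, applied with $\epsilon/2$, completes the proof.
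\end{proof}

\paragraph{Smaller failure probability.} When $k\ge50\log\log n/\epsilon^2$, the failure probability can be made $O(n^{-2})$. Let $m=\lceil\epsilon k\rceil$, run the algorithm with budget $k-m+1$, and add $m$ independent elements $x$ to $Z$ instead of one. By~\eqref{eq:subset} this loses a factor of at most $1-\epsilon$. By monotonicity the last step fails only if all $m$ elements fail, which has probability at most $(4(1+\epsilon)^{-p^\star})^m\le n^{-2}$.

\section{Optimization for Small $k$}\label{sec:small}

For $10\le k\le\omega$ we replace \textsc{Seed} by partial enumeration. Run $\textsc{Extend}(B,k-6)$ for every set $B$ of six elements, keeping a separate record of past queries for each $B$. Pass the union of the lists to \textsc{Select}, and return $Z+x$ as before.

\begin{theorem}\label{thm:small}
Fix a nontrivial $\D$ and $\epsilon>0$. For $10\le k\le\omega$ this algorithm makes $\widetilde O(n^7)$ queries and returns a $1-1/e-\epsilon$ approximation with probability $1-e^{-\Omega(\log n/\log\log n)}$.
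\end{theorem}

\begin{proof}
Let $O^\star$ be an optimal set of size $k$, and let $B$ be its best subset of size six. By~\eqref{eq:subset}, $f(B)\ge6\,\OPT/k\ge\OPT/\omega^2$. The execution for this $B$ does not depend on the other executions, so we may analyze it alone. It has $s=2$, $r=k-6\ge4$ and $K=r-3$. Apply Lemma~\ref{lem:extend} with $O=O^\star\setminus B$. Using $e^u\le1+2u$ on $[0,1]$,
$$\Big(1-\frac1r\Big)^{r-3}\big(\OPT-f(B)\big)\le e^{-1+3/r}\cdot\frac rk\,\OPT\le\frac1e\Big(1+\frac6r\Big)\frac rk\,\OPT=\frac{\OPT}e .$$
So with probability $1-O(n^{-2})$ the list contains a set of value $(1-1/e-o(1))\OPT$. Lemma~\ref{lem:select} applies as in the proof of Theorem~\ref{thm:large}.
\end{proof}

\section{Optimization for Very Small $k$}\label{sec:tiny}

In this section $k\ge1$ is a constant. We can now test every set, but we can no longer afford to spend an element on smoothing.

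\subsection{An Approximation Algorithm for Very Small $k$}

We first find a set $A$ of size $k$ such that $A+x$ is nearly optimal for almost every $x$. Then one of its $k+1$ elements must be dropped. Dropping a random one gives $k/(k+1)$ in expectation, as in~\cite{HS17}. For a guarantee with high probability, we test whether an element of $A$ can be dropped. If none can, this itself proves that $A$ is good, although we never estimate $f(A)$.

\begin{algorithm}[H]
\caption{\textsc{Drop-One}}
\begin{algorithmic}[1]
\INPUT budget $k$
\STATE $(A,\theta)\leftarrow\textsc{Select}(\text{all sets of size } k)$; \ $\theta'\leftarrow\frac k{k+1}\theta$; \ $p\leftarrow\lfloor\sqrt{\log n}\rfloor$
\IF{$\textsc{Window-Test}(A-a,\theta',p)$ accepts for some $a\in A$}
\RETURN $A-a+x$ for $x$ uniform in $N\setminus(A-a)$
\ENDIF
\RETURN $A$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tiny}
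Fix a nontrivial $\D$, a constant $k\ge1$, and $\epsilon>0$. Then \textsc{Drop-One} makes $O(n^{k+1})$ queries and returns a $k/(k+1)-\epsilon$ approximation with probability $1-e^{-\Omega(\sqrt{\log n})}$.
\end{theorem}

\begin{proof}
An optimal set $Z^\star$ has $f(Z^\star+x)\le2\,\OPT$ for all $x$. By Lemma~\ref{lem:select}, with probability $1-n^{-2}$,
\begin{equation}\label{eq:A}
\theta\ge\frac{\OPT}{1+z}\qquad\text{and}\qquad{\Pr}_x[f(A+x)<(1-\epsilon)\theta]\le4(1+\epsilon)^{-p^\star}.
\end{equation}
The pair $(A,\theta)$ is independent of the multipliers of sets of size $k$, so Lemma~\ref{lem:test} applies to the $k$ further tests. Assume that its conclusions and~\eqref{eq:A} hold.

If some test accepts, then by part (b) the output has value at least $(1-\epsilon)\theta'$, except with probability $4(1+\epsilon)^{-p}=e^{-\Omega(\sqrt{\log n})}$.

Suppose that all tests reject, and fix $a\in A$. We always have $V_{A-a}\le\OPT\le9\theta'$. So by part (a), more than $(h/2)^p(n-k+1)$ elements $x\notin A-a$ satisfy $f(A-a+x)<\theta'$. By~\eqref{eq:A}, at most $1+4(1+\epsilon)^{-p^\star}n$ of them are equal to $a$ or satisfy $f(A+x)<(1-\epsilon)\theta$. The first count is larger, because $h=\Theta(z^2)$ and hence
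$$(h/2)^p=e^{-O(\sqrt{\log n}\,\log\log n)},\qquad\text{while}\qquad(1+\epsilon)^{-p^\star}=e^{-\Omega(\log n/\log\log n)}.$$
So some $x\notin A$ has both $f(A-a+x)<\theta'$ and $f(A+x)\ge(1-\epsilon)\theta$. By submodularity,
$$f_{A-a}(a)\ge f_{A-a+x}(a)\ge\Big(\frac1{k+1}-\epsilon\Big)\theta .$$
Summing over $a\in A$ and using~\eqref{eq:remove} gives $f(A)\ge(\frac k{k+1}-k\epsilon)\theta$. The theorem follows by rescaling $\epsilon$.
\end{proof}

The main theorem is now proved. We use Theorem~\ref{thm:tiny} for $2\le k\le9$, where $k/(k+1)\ge2/3>1-1/e$, Theorem~\ref{thm:small} for $10\le k\le\omega$, and Theorem~\ref{thm:large} for $k>\omega$, where $4/k=o(1)$.

\subsection{A Matching Lower Bound for Constant $k$}

\begin{theorem}\label{thm:tinylb}
For every $k\ge1$ and $\epsilon\in(0,1)$ there is a distribution $\D$ of bounded support, independent of $n$, such that for all large $n$ no algorithm has expected approximation ratio better than $k/(k+1)+\epsilon$. This holds even if the algorithm knows $\D$ and queries every set.
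\end{theorem}

\begin{proof}
Fix $M\subset N$ of size $m=\lceil2k/\epsilon\rceil$. Let $\log\xi$ be uniform on $[0,L]$, where $L=2^{m+1}/\epsilon$. For $O\subseteq M$ define the monotone submodular function
$$f^O(S)=|S\cap M|+\min\Big\{1,\ |S\setminus M|+\frac{|S\cap O|}k\Big\}.$$
Let $|O|=k$. Then $f^O(O)=k+1$, and every $S$ of size at most $k$ has $f^O(S)\le k+|S\cap O|/k$.

The functions $f^O$ and $f^\emptyset$ differ only on nonempty subsets of $M$, and there by a factor of at most $2$. On each such set the two answers have total variation distance at most $(\log2)/L$. The two entire oracles therefore have distance at most $2^m/L=\epsilon/2$.

Choose $O$ uniformly among the $k$-subsets of $M$. With the oracle of $f^\emptyset$, the output $S$ is independent of $O$, so $\E|S\cap O|/k\le k/m\le\epsilon/2$. With the oracle of $f^O$ we thus have $\E|S\cap O|/k\le\epsilon$. Hence $\E[f^O(S)]\le k+\epsilon$ for some $O$.
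\end{proof}

This distribution has a continuous positive density on a bounded interval, so it belongs to the class of~\cite{HS17}. Thus $k/(k+1)$ is also the exact threshold for that class. The theorem leaves open whether a particular distribution, such as the Gaussian, allows more.

\section{Impossibility with Few Queries}\label{sec:queries}

We now show that $nk$ queries are needed for any constant approximation. In the hard instance, one element changes a value by only a $O(1/k)$ fraction, and queries with many more than $k$ elements reveal nothing.

\begin{theorem}\label{thm:queries}
Let $\D$ be Exponential with mean $1$, let $0<c<1/8$, and let $k\le cn/2$. An algorithm that makes at most $c^5nk$ queries has expected approximation ratio at most $8c$ on some monotone submodular function. In particular, for $k\le n/32$, beating $1/2$ takes more than $2^{-20}nk$ queries.
\end{theorem}

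\begin{proof}
For $O\subseteq N$ let $f^O(\emptyset)=0$ and
$$f^O(S)=\min\{k,\ ck+c|S|+|S\cap O|\}\qquad\text{for } S\ne\emptyset .$$
This function is monotone submodular. Put each element in $O$ independently with probability $q=k/n$. Since $|O|$ has mean $k$ and variance at most $k$,
$$\E[\OPT]\ge\E\min\{k,|O|\}=k-\tfrac12\E\big||O|-k\big|\ge k-\tfrac12\sqrt k\ge k/2 .$$

We may assume that the algorithm never repeats a query. Let $Z$ be its output, and let $n_a$ be the number of its queries that contain $a$ and have size at most $k/c$. Then $\sum_an_a\le c^4nk^2$.

Fix $a$ and $O'\subseteq N-a$, and compare the instances $O'$ and $O'+a$. They agree on every query that is not counted by $n_a$. On a query that is counted, the answers are Exponential with means $u,v\ge ck$, where $|u-v|\le1$. The Kullback--Leibler divergence between them is
$$\frac uv-1-\log\frac uv\le\frac{(u-v)^2}{uv}\le\frac1{(ck)^2}.$$
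The chain rule for divergence and Pinsker's inequality give
$${\Pr}_{O'+a}[a\in Z]\le{\Pr}_{O'}[a\in Z]+\frac1{ck}\sqrt{\E_{O'}[n_a]/2}.$$
Average over $O'$, using Jensen's inequality and $\Pr[a\notin O]\ge1/2$:
$$\Pr[a\in Z\mid a\in O]\le2\Pr[a\in Z]+\frac1{ck}\sqrt{\E[n_a]}.$$
Multiply by $q$, sum over $a$, and apply Cauchy--Schwarz:
$$\E|Z\cap O|\le2qk+\frac q{ck}\sqrt{n\cdot c^4nk^2}=\frac{2k^2}n+ck\le2ck .$$
Therefore $\E[f^O(Z)]\le2ck+\E|Z\cap O|\le4ck\le8c\,\E[\OPT]$, and some $O$ is as claimed.
\end{proof}

\section{More related work}\label{sec:related}

\paragraph{Submodular optimization under noise.} The model and the idea of smoothing a set by adding elements to it are due to Hassidim and Singer~\cite{HS17}, who developed them further in~\cite{HS18}. Huang et al.~\cite{HWYZ22} use local search on a smoothed function and also treat matroids. Bhawalkar et al.~\cite{BCFLL25} use a random smoothing set to reduce noisy optimization to exact optimization, which covers matroids and non-monotone functions. Our pads are another form of this smoothing. These works all assume light tails.

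\paragraph{Submodular bandits.} \textsc{Smooth-Weights} is a variant of Exp3~\cite{ACFS02}, and we do not claim its design as new. Pasteris et al.~\cite{PRVC24} form a set by i.i.d.\ draws from one distribution and credit its reward to all the draws. They obtain $(1-1/e)$-regret $\widetilde O(\sqrt{nkT})$ for a subclass of submodular functions. Nikolaou and Terzi~\cite{NT26} run exponential weights on a potential function and obtain regret $O(k\sqrt{nT\log(n/k)})$ for all monotone submodular functions. For bounded values and noise that is redrawn at each query, their bound corresponds to $\widetilde O(nk^2)$ queries. Lemma~\ref{lem:learn} combines a potential with the estimator of~\cite{PRVC24}, and copes with persistent noise. Optimizing an auxiliary potential to reach $1-1/e$ goes back to Filmus and Ward~\cite{FW14}, and the partial enumeration of Section~\ref{sec:small} goes back to~\cite{NW78}.

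\paragraph{Deconvolution and adaptive sensing.} Dividing by the characteristic function of the noise is the classical method of deconvolution in statistics. Diggle and Hall~\cite{DH93} estimate this function from a separate sample of pure noise. Meister~\cite{M07} shows that low frequencies suffice for compactly supported densities. In our setting no sample of pure noise is given, and submodularity supplies one. The proof of Theorem~\ref{thm:queries} follows the approach to adaptive lower bounds of Arias-Castro, Cand\`es and Davenport~\cite{ACD13}.

\begin{thebibliography}{99}
\bibitem{ACD13} E.~Arias-Castro, E.~Cand\`es, and M.~Davenport. On the fundamental limits of adaptive sensing. \emph{IEEE Trans. Inf. Theory}, 59, 2013.
\bibitem{ACFS02} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32, 2002.
\bibitem{BCFLL25} K.~Bhawalkar, Y.~Cai, Z.~Feng, C.~Liaw, and T.~Lin. A unified approach to submodular maximization under noise. \emph{NeurIPS}, 2025. arXiv:2510.21128.
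\bibitem{DH93} P.~Diggle and P.~Hall. A Fourier approach to nonparametric deconvolution of a density estimate. \emph{J. Roy. Statist. Soc. B}, 55, 1993.
\bibitem{FW14} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 43, 2014.
\bibitem{HS17} A.~Hassidim and Y.~Singer. Submodular optimization under noise. \emph{COLT}, 2017. We refer to the version arXiv:1601.03095.
\bibitem{HS18} A.~Hassidim and Y.~Singer. Optimization for approximate submodularity. \emph{NeurIPS}, 2018.
\bibitem{HWYZ22} L.~Huang, Y.~Wang, C.~Yang, and H.~Zhou. Efficient submodular optimization under noise: Local search is robust. \emph{NeurIPS}, 2022. arXiv:2210.11992.
\bibitem{M07} A.~Meister. Deconvolving compactly supported densities. \emph{Math. Methods Statist.}, 16, 2007.
\bibitem{MBKVK15} B.~Mirzasoleiman, A.~Badanidiyuru, A.~Karbasi, J.~Vondr\'ak, and A.~Krause. Lazier than lazy greedy. \emph{AAAI}, 2015.
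\bibitem{NW78} G.~Nemhauser and L.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3, 1978.
\bibitem{NWF78} G.~Nemhauser, L.~Wolsey, and M.~Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Program.}, 14, 1978.
\bibitem{NT26} I.~Nikolaou and E.~Terzi. Efficient online submodular maximization with bandit feedback. arXiv:2611.11808, 2026.
\bibitem{PRVC24} S.~Pasteris, A.~Rumi, F.~Vitale, and N.~Cesa-Bianchi. Sum-max submodular bandits. \emph{AISTATS}, 2024. arXiv:2311.05975.
\end{thebibliography}

\appendix

\section{Smoothing without Moments}\label{app:smooth}

We use Hoeffding's inequality in the following form. An average of $m\ge n/\log n$ independent complex variables of modulus at most $1$ is within $n^{-1/3}$ of its mean, except with probability at most
\begin{equation}\label{eq:hoeff}
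4\exp(-mn^{-2/3}/4)\le e^{-n^{1/4}}.
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cal}}]
The function $\phi$ is continuous by dominated convergence, and $\phi(0)=\Pr[\xi>0]>0$. So for large $n$, every slow $t$ has $|\phi(t)|\ge\phi(0)/2$.

Let $\delta_x=1-f(N-x)\in[0,1]$. By~\eqref{eq:remove}, $\sum_x\delta_x\le1$. For $|t|\le1$ we have $|(1-\delta)^{\ii t}-1|\le4\delta$. Indeed, the left side is at most $|\log(1-\delta)|\le2\delta$ when $\delta\le1/2$, and it is always at most $2$. Hence
$$\E[\widehat\phi(t)]=\phi(t)\cdot\frac1n\sum_x(1-\delta_x)^{\ii t}=(1+O(1/n))\,\phi(t).$$
The estimate for $\widehat\phi(t)$ follows from~\eqref{eq:hoeff} and the lower bound on $|\phi(t)|$.

All but at most one $x$ have $f(N-x)\in[1/2,1]$. For each such $x$, the answer is positive with probability $\phi(0)$. It is positive and outside $[1/n,n]$ with probability at most $\Pr[0<\xi<2/n]+\Pr[\xi>n]=o(1)$. By Hoeffding's inequality, with probability $1-e^{-\Omega(n)}$ at least $\phi(0)n/2$ answers are positive, and fewer than $\phi(0)n/4$ of those lie outside $[1/n,n]$. Then $y_0\in[1/n,n]$.
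\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:test}}]
Let $\sigma(v)=\sinc(z\log(v/3\theta))$ for $v>0$, and let $\sigma(0)=0$. If $t$ is a sum of $j\ge1$ independent uniforms on $[-z,z]$, then
\begin{equation}\label{eq:sinc}
\E_t\big[(v/3\theta)^{\ii t}\big]=\sigma(v)^j\qquad\text{for all } v\ge0.
\end{equation}
Every frequency in the test is slow, since $|t|\le p^\star z$. We use three estimates.
\begin{itemize}
\item The frequencies are independent of the noise. So Lemma~\ref{lem:cal} gives $\widehat\phi(t)=(1+O(n^{-1/3}))\phi(t)$ at each of them.
\item Given $Z$ and the frequencies, the multipliers $\xi_{Z+x}$ are i.i.d. So~\eqref{eq:hoeff} gives $|a_Z(t)-\phi(t)\E_x[V_Z^{\ii t}]|\le n^{-1/3}$ at each frequency.
\item Given $Z$ and $\theta$, by~\eqref{eq:hoeff} and~\eqref{eq:sinc}, the average of $\E_x[(V_Z/3\theta)^{\ii t}]$ over the $n$ frequencies of round $j$ is within $n^{-1/3}$ of $\E_x[\sigma(V_Z)^j]$.
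\end{itemize}
All of them hold except with probability $(2np+p)e^{-n^{1/4}}\le e^{-n^{1/5}}$. Together they give $\widehat m_j=\E_x[\sigma(V_Z)^j]+O(n^{-1/3})$ for all $j$. By the binomial theorem, the statistic of the test equals
$$H+O(2^pn^{-1/3}),\qquad\text{where } H=\E_x\big[(1-\sigma(V_Z))^p\big].$$
As $u\to0$ we have $1-\sinc u=(1+o(1))u^2/6$. So $h\ge z^2/6$, and $h^p\ge(z^2/6)^{p^\star}\ge n^{-1/5-o(1)}$. Since $2^p=n^{o(1)}$, the statistic is within $h^p$ of $H$.

The even function $1-\sinc u$ takes values in $[0,2]$, increases on $[0,\pi]$, and exceeds $1/2$ for $u\ge\pi$.

(a) For $v\in[\theta,9\theta]$ we have $|\log(v/3\theta)|\le\log3$, and so $1-\sigma(v)\le h$. Thus $H\le h^p+(h/2)^p2^p=2h^p$, and the test accepts.

(b) For $0<v<(1-\epsilon)\theta$ we have $|\log(v/3\theta)|\ge\log3+\epsilon$, and so
$$1-\sigma(v)\ge1-\sinc\big(z(\log3+\epsilon)\big)=(1+o(1))\Big(1+\frac\epsilon{\log3}\Big)^2h\ge(1+\epsilon)h .$$
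The bound $1-\sigma(v)\ge(1+\epsilon)h$ also holds for $v=0$. If the test accepts then $H\le4h^p$, and Markov's inequality gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:select}}]
By a union bound, the conclusions of Lemma~\ref{lem:test} hold for all the tests with probability at least $1-n^{-2}$. We have $1/(8n)\le f(Z^\star)\le1$, and the thresholds range from $1$ to below $1/(8n)$. So one of them, $\theta^\star$, lies in $[f(Z^\star)/(1+z),f(Z^\star)]$. For every $x$,
$$\theta^\star\le f(Z^\star+x)\le8(1+z)\theta^\star\le9\theta^\star .$$
By part (a) the pair $(Z^\star,\theta^\star)$ is accepted, so $\theta\ge\theta^\star$. Part (b) gives the second assertion.
\end{proof}

\section{Optimization for Large $k$}\label{app:large}

\subsection*{The Smooth Weights Algorithm}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:learn}}]
For a distribution $\pi$ on $N$, let $S_j$ be the union of $B$, a pad, and $j$ i.i.d.\ draws from $\pi$. Define
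$$\Phi_j(\pi)=\E[g(S_j)],\qquad\ell_\pi(a)=\sum_{j=1}^Kw_j\,\E[1-g(S_{j-1}+a)].$$
Then $\Phi_0=\E[g(B\cup P)]$ does not depend on $\pi$, and $\E[g(Z)]=\frac1T\sum_t\E[\Phi_K(\pi_t)]$. Let $\pi^\star$ be uniform on $O$.

\emph{Step 1: reduction to linear losses.} Write $\Delta_j=\gamma-\Phi_j(\pi)$. If $a\sim\pi$, then $\E[g(S_{j-1}+a)]=\Phi_j(\pi)$. If $a\sim\pi^\star$, then~\eqref{eq:hyp} gives $\E[g(S_{j-1}+a)]\ge\Phi_{j-1}(\pi)+\Delta_{j-1}/r$. Since $w_{j-1}=(1-1/r)w_j$,
\begin{equation}\label{eq:tele}
\langle\pi-\pi^\star,\ell_\pi\rangle\ge\sum_{j=1}^Kw_j\Big(\Delta_j-\big(1-\tfrac1r\big)\Delta_{j-1}\Big)=\Delta_K-\Big(1-\frac1r\Big)^K\Delta_0 .
\end{equation}
It remains to show that $\frac1T\sum_t\E\langle\pi_t-\pi^\star,\ell_{\pi_t}\rangle\le3/\log^3n$.

\emph{Step 2: repeated queries.} Condition on the history before round $t$. The set $S$ can equal an earlier query $S'$ only if $|S'|\le k$ and $P\subseteq S'$. So $S$ is a repeat with probability at most $\rho=nk\log^{15}n\cdot(k/n)^s$. If $k\le n^{1/5}$, then $k\rho\le n^{-1/5}\log^{15}n$. Otherwise $(k/n)^s\le(1-1/\log n)^{4\log^2n}\le n^{-4}$, and $k\rho\le n^{-1}\log^{15}n$. In both cases $k\rho\le1/\log^3n$.

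\emph{Step 3: the estimator.} If $S$ is new, its multiplier is independent of the history and of the draws, so the conditional mean of $\lambda$ is $1-g(S)$. If $S$ is a repeat, then $\lambda=0\le1-g(S)$. By symmetry among the $j$ draws,
$$\E\big[(1-g(S))\,m_a\mid j\big]=j\,\pi_t(a)\,\E[1-g(S_{j-1}+a)].$$
Hence $\E[\widehat\ell_t(a)]\le\ell_{\pi_t}(a)$ for every $a$. Also $\langle\pi_t,\widehat\ell_t\rangle=Kw_j\lambda$, and repeats lower the mean of this quantity by at most $k\rho$. Thus $\E\langle\pi_t,\widehat\ell_t\rangle\ge\langle\pi_t,\ell_{\pi_t}\rangle-k\rho$, and
\begin{equation}\label{eq:bias}
\langle\pi_t-\pi^\star,\ell_{\pi_t}\rangle\le\E\langle\pi_t-\pi^\star,\widehat\ell_t\rangle+\frac1{\log^3n}.
\end{equation}
Given $j$, the count $m_a$ is binomial, so $\E[m_a^2\mid j]\le j\pi_t(a)+j^2\pi_t(a)^2$. Since $w_j\lambda\le1$,
\begin{equation}\label{eq:var}
\E\sum_a\pi_t(a)\widehat\ell_t(a)^2\le K^2\cdot\frac1K\sum_{j=1}^K\Big(\frac nj+1\Big)\le2nk\log n .
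\end{equation}

\emph{Step 4: exponential weights.} Let $W_t=\sum_a\exp(-\eta\sum_{u<t}\widehat\ell_u(a))$. The losses are nonnegative, and $e^{-u}\le1-u+u^2/2$ for $u\ge0$. So
$$\log\frac{W_{t+1}}{W_t}\le-\eta\langle\pi_t,\widehat\ell_t\rangle+\frac{\eta^2}2\sum_a\pi_t(a)\widehat\ell_t(a)^2 .$$
Moreover $W_1=n$ and $\log W_{T+1}\ge-\eta\sum_t\langle\pi^\star,\widehat\ell_t\rangle$. Summing over $t$, taking expectations and using~\eqref{eq:var},
$$\frac1T\sum_t\E\langle\pi_t-\pi^\star,\widehat\ell_t\rangle\le\frac{\log n}{\eta T}+\eta\,nk\log n\le\frac2{\log^3n}.$$
Together with~\eqref{eq:bias} and~\eqref{eq:tele}, this proves the lemma.
\end{proof}

\subsection*{Smoothing guarantees}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:seed}}]
Let $O$ be a best set of size $r=\lceil k/\omega\rceil$, and let $v=f(O)$. Then $v\in[1/n,1]$, and $v\ge\OPT/\omega$ by~\eqref{eq:subset}. Since $y_0\in[1/n,n]$, one of the values $\tau$ lies in $[v,2v]$. Consider a call with this $\tau$.

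The function $g(S)=\E\min\{\xi f(S)/\tau,1\}$ is an average of monotone submodular functions. So~\eqref{eq:hyp} holds with $\gamma=g(O)$. We have $\gamma\ge c$, where $c=\E\min\{\xi/2,1\}$ is a positive constant. As $K=r$, Lemma~\ref{lem:learn} gives $\E[g(Z)]\ge(1-1/e)c-o(1)\ge c/2$. Since $g\le1$, it follows that $\Pr[g(Z)\ge c/4]\ge c/4$.

If $f(Z)<\OPT/\omega^2$, then $f(Z)<\tau/\omega$, and so $g(Z)\le\E\min\{\xi/\omega,1\}$. This tends to $0$ by dominated convergence, so it is eventually below $c/4$. Hence each call returns a set of value at least $\OPT/\omega^2$ with probability at least $c/4$, whatever happened before it. All $\lceil\log^2n\rceil$ calls fail with probability at most $n^{-2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:linear}}]
Expanding the powers of the sine gives $\sum_j|c_j|\le\sum_d\zeta^{-d}/d!\le e^{1/\zeta}=\log n$. The values $|\widehat\phi(j\zeta)|$ are bounded below by a constant. So the sum in the definition of $\psi_\Lambda$ is $O(\log n)$, and no rounding occurs.

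Let $L=\log(2\omega^2)$ and $u=\log(v/\Lambda)\in[-L,0]$. By multiplicativity,
$$\Gamma(v)=\frac12+\frac{\chi(u)+R(u)}{2\log^2n},\qquad R(u)=\mathrm{Re}\sum_jc_j\Big(\frac{\phi(j\zeta)}{\widehat\phi(j\zeta)}-1\Big)e^{\ii j\zeta u}.$$
Since calibration succeeds and $|j\zeta|\le1$, we have $|R'(u)|=O(n^{-1/3}\log n)=o(e^{-L})$.

Let $w=(\sin\zeta u)/\zeta$. Then $w\in[-L,0]$, $|w-u|\le\zeta^2L^3/6=o(1)$, and $\cos\zeta u=1-o(1)$. By Taylor's theorem, $\sum_{d<\omega}w^d/d!$ differs from $e^w$ by at most $L^\omega/\omega!\le(eL/\omega)^\omega=o(e^{-L})$. Therefore
$$\chi'(u)=\cos(\zeta u)\sum_{d<\omega}\frac{w^d}{d!}=(1+o(1))e^u .$$
Hence $\chi'(u)+R'(u)=(1+o(1))\,v/\Lambda$. The claim follows because $du/dv=1/v$.
\end{proof}

\subsection*{Approximation guarantee}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:extend}}]
Consider a call with the scale $\Lambda$ for which $\Lambda/2<\OPT\le\Lambda$, so that $g(S)=\Gamma(f(S))$. Every $S\supseteq B$ of size at most $k$ has
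$$f(S)\in[f(B),\OPT]\subseteq[\Lambda/(2\omega^2),\Lambda].$$
By Lemma~\ref{lem:linear}, on this interval $\Gamma'$ lies in $[(1-\delta)b,(1+\delta)b]$, where $b=1/(2\Lambda\log^2n)$ and $\delta=o(1)$. For $S\supseteq B$ with $|S|\le k-1$, submodularity of $f$ and $f(S\cup O)\ge\OPT$ give
\begin{align*}
\sum_{o\in O}\big(g(S+o)-g(S)\big)&\ge(1-\delta)b\sum_{o\in O}f_S(o)\ \ge\ (1-\delta)b\,\big(\OPT-f(S)\big)\\
&\ge\Gamma(\OPT)-g(S)-2\delta b\,\OPT .
\end{align*}
So~\eqref{eq:hyp} holds with $\gamma=\Gamma(\OPT)-2\delta b\,\OPT$. Let $\beta=(1-1/r)^K$. Since $g(B\cup P)\ge\Gamma(f(B))$, Lemma~\ref{lem:learn} shows that the output $Z$ of the call satisfies
$$\Gamma(\OPT)-\E[g(Z)]\le\beta\big(\Gamma(\OPT)-\Gamma(f(B))\big)+2\delta b\,\OPT+\frac3{\log^3n}.$$
The left side is at least $(1-\delta)b\,(\OPT-\E[f(Z)])$. The first term on the right is at most $\beta(1+\delta)b\,(\OPT-f(B))$. Dividing by $b$ and using $b\,\OPT\ge1/(4\log^2n)$,
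$$\E[f(Z)]\ge\mu,\qquad\text{where }\mu=\OPT-\beta\big(\OPT-f(B)\big)-o(\OPT).$$
This holds whatever happened before the call. Since $0\le f(Z)\le\OPT$, the call returns a set of value at least $\mu-2\,\OPT/\log n$ with probability at least $2/\log n$. All $\lceil\log^2n\rceil$ calls fail to do so with probability at most $n^{-2}$. Enlarging the outputs to size $k-1$ does not decrease their values.
\end{proof}

\end{document}
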